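\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Pm}{{\mc P'}^{-}}

\begin{document}

\title[Frobenius splitting from the open Borel orbit]
{Frobenius splitting of certain spherical embeddings from the open Borel orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc G/\mc H$ be a homogeneous space in characteristic $p>0$ obtained by
parabolic induction from a reductive group $G$, viewed as a $G\times G$-space.
Tange proved that its normal equivariant embeddings have rational resolutions by
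toroidal embeddings, and have canonical Frobenius splittings compatible with the
orbit closures and with the prime divisors stable under either of two opposite
Borel subgroups. We give a short proof. The splitting is verified on the open
Borel orbit, and a wedge of vector fields shows that it extends to every
embedding. Rationality then follows from Serre vanishing. No splitting or
vanishing theorem for flag varieties or group embeddings is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Take
connected reductive groups $\mc G$ and $G$, a parabolic subgroup $\mc P^-$ of
$\mc G$, and a surjective homomorphism $\pi:\mc P^-\to G\times G$ which becomes a
central isogeny after dividing by its reduced kernel. Let $\mc H$ be the scheme
theoretic preimage of the diagonal; it need not be reduced. Then
$\mc G/\mc H=\mc G\times^{\mc P^-}G$ is spherical. Its embeddings include flag
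varieties, group embeddings, determinantal varieties and varieties of complexes.

The main theorem of \cite{T1}, Theorem~4.2 there, gives every
$\mc G/\mc H$-embedding a canonical Frobenius splitting with many compatibly
split subvarieties, and a rational resolution. Its proof extends the method of
Strickland \cite{Str} and Rittatore \cite{Rit}, see also \cite[Ch.~6]{BK}. One
determines the valuation cone, the toroidal embeddings and the Picard group of a
wonderful compactification. A splitting of the closed orbit is then lifted and
pulled back to toroidal embeddings, and the vanishing for the canonical sheaf is
deduced from the theorem of Mehta and van der Kallen \cite{MvdK} by a spectral
sequence. Later work on a wider class of spherical spaces \cite{T2} and on
symmetric spaces \cite{BS} also obtains its splittings from a wonderful
compactification.

We reprove the whole of Tange's theorem as Theorem~\ref{thm.main} below. The
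splitting is the one in \cite{T1}, and we keep the auxiliary space
$\mc G/\mc H'$ introduced there. The difference is that we check the splitting
property on the open Borel orbit, where it reduces to one identity in the
Steinberg module. This needs no compactification, and the resulting map of the
function field splits all embeddings at once. The valuation cone, the
classification of toroidal embeddings, the Picard group computation, the lifting
from the closed orbit and the theorem of \cite{MvdK} are no longer needed. The
geometry of group embeddings is quoted only to show that a toroidal resolution
exists, and to write the splitting in the form stated in \cite{T1}.

Section~\ref{s.prelim} fixes the notation and lists the results that we quote.
Section~\ref{s.rational} shows that a resolution is rational when its source is
split compatibly with the Borel-stable divisors. In Section~\ref{s.orbit} we
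construct the splitting on $\mc G/\mc H'$, and in Section~\ref{s.embeddings} we
extend it and prove the theorem. Section~\ref{s.example} illustrates the
computations on $2\times2$ matrices. The origins of the individual arguments are
indicated where they occur.

\section{Preliminaries}\label{s.prelim}

Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups of $G$. Choose a maximal
torus and a Borel subgroup $\mc T\subseteq\mc B^-\subseteq\mc P^-$ with images
$T\times T$ and $B\times B^-$ under $\pi$. Let $\mc B=\mc T\mc U$ and $\mc P$ be
opposite to $\mc B^-$ and $\mc P^-$. The roots of $\mc U$ are the positive ones,
$\rho$ is their half sum, and $x_\alpha:\mb G_a\to\mc U_\alpha$ are the usual
parametrisations of the root subgroups. We write $\tilde{\mc G}$ for the simply
connected cover of the derived group of $\mc G$, $\tilde{\mc B}\supseteq\mc U$
for its Borel subgroup corresponding to $\mc B$, and $w_0\in\tilde{\mc G}$ for a
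representative of the longest element of the Weyl group.

Consider the Levi subgroup of $\mc P^-$ containing $\mc T$. Let $\mc L$ be
generated by $\mc T$ and those of its simple factors that $\pi$ does not kill.
Let $\mc P'\supseteq\mc B$ and $\Pm\supseteq\mc B^-$ be the parabolic subgroups
with Levi subgroup $\mc L$, and put $\mc H'=\mc H\cap\Pm$, scheme theoretically.
The restriction of $\pi$ to $\Pm$ satisfies the same hypotheses as $\pi$, so
$\mc G/\mc H'=\mc G\times^{\Pm}G$ is a special case of $\mc G/\mc H$. This
restriction kills $R_u\Pm$. By centrality it maps the root subgroups of $\mc L$
isomorphically onto those of $G\times G$, see \cite[\S22]{Bo}. In particular
$\mc U\cap\mc L\cong U^-\times U$. This is our only use of centrality.

Varieties are irreducible. An \emph{embedding} of a homogeneous space is a normal
variety with an action of the group, containing that space as an open orbit. The
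$\mc B$-stable prime divisors of an embedding $X$ are of two kinds: the
\emph{boundary divisors}, which are $\mc G$-stable, and the \emph{colours}, which
meet the open orbit. We write $\partial X$ for the sum of the boundary divisors
and $X_0$ for the complement of the colours. We call $X$ \emph{toroidal} if $X_0$
meets every orbit. For $G$-embeddings these notions refer to $G\times G$ and
$B^-\times B$. A \emph{resolution} is a proper birational morphism
$\varphi:\tilde X\to X$ with $\tilde X$ smooth. It is \emph{rational} if
$\varphi_*\mc O_{\tilde X}=\mc O_X$ and
$R^i\varphi_*\mc O_{\tilde X}=R^i\varphi_*\omega_{\tilde X}=0$ for $i>0$.

Let $F$ be the absolute Frobenius morphism and put
$\End_F(X)=\Hom(F_*\mc O_X,\mc O_X)$. Functions, and in particular scalars, act
on it by $(h\Phi)(g)=\Phi(hg)$. We also regard its elements as maps
$k(X)\to k(X)$. A \emph{splitting} is a $\Phi\in\End_F(X)$ with $\Phi(1)=1$. It is
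\emph{compatible} with a closed subset if it preserves its ideal sheaf. On a
$\mc G$-variety it is \emph{$\mc B$-canonical} if it is $\mc T$-fixed and
$x_\alpha(a)\cdot\Phi$ is a polynomial of degree $<p$ in $a$ for each simple root
$\alpha$.

We will use the following standard results.

\begin{enumerate}[(P1)]
\item (Duality for $F$, see \cite[Sect.~1.3]{BK}.) For a line bundle $M$ on a
smooth variety, $\mc Hom(F^r_*M,\omega)\cong F^r_*(M^{-1}\ot\omega)$. For $X$
normal, $\End_F(X)=H^0(X_{\rm reg},\omega^{1-p})$, compatibly with automorphisms
and with multiplication by functions. We write $\Tr_\theta$ for the map
corresponding to $\theta^{1-p}$, where $\theta$ is a volume form. For
$\theta=\bigwedge du_i\wedge\bigwedge dt_j/t_j$ on $\mb A^N\times\mb G_m^l$,
$$\Tr_\theta\Big(\prod u_i^{a_i}\prod t_j^{b_j}\Big)
=\prod u_i^{(a_i+1)/p-1}\prod t_j^{b_j/p},$$
where the right side is read as $0$ unless all exponents are integers.

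\item (\cite[Prop.~1.3.11]{BK}.) If $X$ is normal,
$\eta\in H^0(X_{\rm reg},\omega^{-1})$ and $\eta^{p-1}$ is a splitting, then the
divisor $(\eta)$ is reduced and its components are compatibly split.

\item (\cite[Lem.~1.1.8]{BK}.) If $\psi:Z\to X$ is proper and
$\psi_*\mc O_Z=\mc O_X$, then a splitting of $Z$ restricts on $k(X)$ to a
splitting of $X$, compatible with the images of the compatibly split subsets. For
equivariant $\psi$ the map $\End_F(Z)\to\End_F(X)$ is linear and equivariant, so
it preserves canonical splittings.

\item (\cite[II.2.13, II.3.18]{Jan}.) A $\tilde{\mc B}$-eigenvector $v$ of weight
$(p-1)\rho$ in a rational $\tilde{\mc G}$-module generates a copy of the
Steinberg module. This module is freely generated by $w_0v$ over the restricted
enveloping algebra of $\Lie(\mc U)$.

\item (\cite{Sum}, \cite{Bri2}, \cite[Thm.~1.3]{Kn}.) Let $X$ be a normal
$\mc G$-variety. Every orbit meets a $\mc B$-stable affine open subset. A line
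bundle on $X$ has a unique $\tilde{\mc G}$-linearisation, and two
$\mc G$-linearisations differ by a character. If $X$ is quasi-projective, it
embeds equivariantly in the projective space of a $\mc G$-module.

\item (\cite[Sect.~6.1, Prop.~6.2.5]{BK}.) The wonderful compactification
${\bf Y}$ of the adjoint group $G_{\rm ad}$ is a smooth projective toroidal
embedding. Its only closed orbit is $(G\times G)/(B\times B^-)$, and ${\bf Y}_0$
is affine. Every $G$-embedding has a projective equivariant resolution by a
toroidal embedding. The latter can be taken quasi-projective, by first applying
the equivariant Chow lemma of \cite{Sum}.
\end{enumerate}

Let $e_\beta$, $\beta>0$, be root vectors in $\Lie(\mc U)$. In the restricted
enveloping algebra put $I=\prod_{\beta>0}e_\beta^{p-1}$, in some fixed order.
This is a nonzero element of weight $2(p-1)\rho$, the highest weight of that
algebra. For $v$ as in (P4), the vector $Iw_0v$ is therefore nonzero of weight
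$(p-1)\rho$, so
\begin{equation}\label{eq.St}
I\,w_0v\in k^\times v.
\end{equation}
The element $I$ is the norm studied by Haboush \cite{Hab}. For algebraic
constructions of splittings from the hyperalgebra, see \cite{KL} and \cite{Hag}.

A connected unipotent group is an affine space, so it has a volume form $du$,
unique up to a scalar. Since the group has no nontrivial characters, $du$ is
invariant under left and right translations.

\begin{lem}\label{lem.norm}
Let $\mc U$ act on $k[\mc U]$ by left translation. There is a $c\in k^\times$
such that $Ih=c\,\Tr_{du}(h)^p$ for all $h\in k[\mc U]$.
\end{lem}

\begin{proof}
The $e_\beta$ act as right invariant vector fields that span every tangent space,
and $e_\beta I=0$ because of its weight. So $d(Ih)=0$, and $Ih$ is a $p$-th
power. Derivations are linear over $p$-th powers, so $h\mapsto(Ih)^{1/p}$ lies in
$\End_F(\mc U)$. This map commutes with right translations. Hence, by (P1), it is
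a constant multiple of $(du)^{1-p}$. The constant is nonzero, since the
restricted enveloping algebra acts faithfully on $k[\mc U]$.
\end{proof}

\section{A criterion for rational resolutions}\label{s.rational}

The next argument belongs to the theory of global $F$-regularity \cite{Sm}.
Compare \cite[Cor.~2.4]{GT} for the vanishing, and \cite[Prop.~4.1]{HT} for the
use of a Borel eigensection. Applying it both to an ample bundle and to its
inverse gives the two vanishing statements together.

\begin{prop}\label{prop.rational}
Let $\varphi:\tilde X\to X$ be an equivariant resolution of a normal
$\mc G$-variety, with $\tilde X$ quasi-projective. If $\tilde X$ has a splitting
$\Phi$ compatible with all its $\mc B$-stable prime divisors, then $\varphi$ is
rational.
\end{prop}

\begin{proof}
Normality gives $\varphi_*\mc O_{\tilde X}=\mc O_X$. Let $V\subseteq X$ be a
nonempty $\mc B$-stable affine open subset and put $W=\varphi^{-1}(V)$. By (P5)
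the translates of such sets $V$ cover $X$, so it is enough to show that $\mc O_W$
and $\omega_W$ have no higher cohomology. Let $A$ be a high power of an ample
$\mc G$-linearised line bundle on $\tilde X$, restricted to $W$. By Serre
vanishing, $A$ and $A\ot\omega_W$ have no higher cohomology.

Let $M$ be $A$ or $A^{-1}$. As $\varphi$ is birational and $V$ is affine, the
rational $\mc B$-module $H^0(W,M)$ is nonzero, so it contains an eigenvector.
Thus $M\cong\mc O_W(E)$ with $E$ effective and $\mc B$-stable. Choose $q=p^r$
greater than the multiplicities of $E$, and let $h$ be a local equation of
$E_{\rm red}$. A local section of $\mc O_W(E)$ can be written $h^{1-q}g$ with $g$
regular, and
$$\Phi^r(h^{1-q}g)=h^{-1}\Phi^r(hg)$$
is regular because $E_{\rm red}$ is compatibly split. So $\Phi^r$ maps
$F^r_*\mc O_W(E)$ to $\mc O_W$, and it sends $1$ to $1$. Hence $\mc O_W$ is a
direct summand of $F^r_*M$.

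The case $M=A$ gives the vanishing for $\mc O_W$. In the case $M=A^{-1}$ we apply
$\mc Hom(-,\omega_W)$. By (P1), $\omega_W$ is then a direct summand of
$F^r_*(A\ot\omega_W)$, which gives the vanishing for $\omega_W$.
\end{proof}

\section{The open orbit}\label{s.orbit}

In this section we work on $\mc G/\mc H'$, and identify $G$ with the fibre over
the base point of $\mc G/\Pm$. The action identifies $R_u\mc P'\times G$ with an
open subset, and $\Omega=R_u\mc P'\times U^-TU$ is the open $\mc B$-orbit. Since
$\mc U\cap\mc L\cong U^-\times U$, we have an isomorphism
$$\mc U\times T\stackrel{\sim}{\to}\Omega,\qquad(u,z)\mapsto u\cdot z.$$
Here $\mc T$ acts on $\mc U$ by conjugation and on $T$ by translations. Let $dz$
be an invariant volume form on $T$ and put $\theta=du\wedge dz$. Then
$\theta^{-1}$ is a rational section of $\omega^{-1}_{\mc G/\mc H'}$, and it is a
$\mc B$-eigenvector of weight $2\rho$. Let $\Delta$ be the sum of the colours.

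For a simple root $\alpha$ let $\mc P_\alpha\supseteq\mc B$ be the corresponding
minimal parabolic subgroup and $\mc U^\alpha$ its unipotent radical. We have
coordinates
$$\mc U^\alpha\times\mb A^1\times T\stackrel{\sim}{\to}\Omega,\qquad
(u,a,z)\mapsto ux_\alpha(a)\cdot z,$$
and we denote the function $a$ on $\Omega$ by $a_\alpha$. Let $n_\alpha\in\mc G$
be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
under the homomorphism ${\rm SL}_2\to\mc G$ attached to $\alpha$. Matrix
multiplication gives
\begin{equation}\label{eq.SL2}
n_\alpha x_\alpha(a)=x_\alpha(-a^{-1})\,\alpha^\vee(a^{-1})\,x_{-\alpha}(a^{-1})
\qquad(a\ne0).
\end{equation}
Assertion (iii) below is contained in \cite[Thm.~4.1]{T1}; for characteristic $0$
see \cite{Bri1} and \cite[3.6]{Lu}. In \cite[Prop.~4.1]{T1} the identity
\eqref{eq.SL2} is applied to semi-invariant functions. We apply it directly to
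$\theta$.

\begin{prop}\label{prop.theta}\
\begin{enumerate}[{\rm(i)}]
\item For every simple root $\alpha$, the form $n_\alpha^*\theta$ is a nonzero
scalar multiple of $a_\alpha^{-2}\theta$.
\item For every colour $D$ there is a simple root $\alpha$ with
$n_\alpha^{-1}D\cap\Omega=\{a_\alpha=0\}$.
\item On $\mc G/\mc H'$ we have $(\theta^{-1})=2\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i).\ We claim that $\mc U_{-\alpha}\cdot z\subseteq\mc U^\alpha\cdot z$ for
$z\in T$. If $\alpha$ is not a root of $\mc L$, then
$\mc U_{-\alpha}\subseteq R_u\Pm$ fixes $z$. Otherwise $\pi(\mc U_{-\alpha})$ is
$U_\beta\times1$ or $1\times U_{-\beta}$ for a simple root $\beta$ of $G$. Since
$U_{\pm\beta}z=zU_{\pm\beta}$, the orbit of $z$ under this group equals its orbit
under $1\times U_\beta$ or $U_{-\beta}\times1$, respectively. The latter group is
the image of a positive root subgroup other than $\mc U_\alpha$. This proves the
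claim.

As $\mc U^\alpha$ is normal in $\mc P_\alpha$, the claim and \eqref{eq.SL2} give
\begin{equation}\label{eq.n}
n_\alpha\cdot(u,a,z)=\big(n_\alpha un_\alpha^{-1}\,v(a,z),\ -a^{-1},\
\alpha^\vee(a^{-1})\cdot z\big)\qquad(a\ne0),
\end{equation}
where $v(a,z)\in\mc U^\alpha$ is the first coordinate of $n_\alpha\cdot(1,a,z)$.
This map is triangular. The coordinate $a$ contributes $a^{-2}$ to the Jacobian.
For fixed $a$, the map on $T$ is a translation. For fixed $a$ and $z$, the map on
$\mc U^\alpha$ is conjugation by $n_\alpha$, which scales the volume form by a
constant, followed by a translation. This proves (i).\\
(ii).\ The groups $\mc B$ and $\mc P_\alpha$ generate $\mc G$, so some
$\mc P_\alpha$ does not stabilise $D$. Then $\mc P_\alpha D$ is irreducible and
strictly contains $D$, so it is dense. Hence
$\mc Bn_\alpha^{-1}\mc BD=\mc Bn_\alpha^{-1}D$ is dense too, and $n_\alpha^{-1}D$
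meets $\Omega$. By \eqref{eq.n}, $n_\alpha$ maps $\{a_\alpha\ne0\}$ into
$\Omega$, which is disjoint from $D$. So $n_\alpha^{-1}D\cap\Omega$ is the prime
divisor $\{a_\alpha=0\}$.\\
(iii).\ The divisor of $\theta$ is supported on the colours. By (i) and (ii) each
of them has coefficient $-2$.
\end{proof}

Let $\tau$ be the canonical section of $\mc O(\Delta)$. By (iii) we can identify
$\mc O(2\Delta)$ with $\omega^{-1}_{\mc G/\mc H'}$ so that $\tau^2=\theta^{-1}$.
By (P5), $\mc O(\Delta)$ is $\tilde{\mc G}$-linearised and this identification is
$\tilde{\mc G}$-equivariant. As $\tilde{\mc B}$ is connected, $\tau$ is a
$\tilde{\mc B}$-eigenvector of weight $\rho$. Put
$$\tau^-=w_0\tau,\qquad\eta=\tau\tau^-\in H^0(\mc G/\mc H',\omega^{-1}),\qquad
\Phi=\eta^{p-1}\in\End_F(\mc G/\mc H').$$
For $G=1$ this is the familiar splitting of the flag variety, see
\cite[Sect.~2.3]{BK}.

\begin{prop}\label{prop.split}
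Up to a nonzero scalar, $\Phi$ is a $\mc B$-canonical splitting of
$\mc G/\mc H'$.
\end{prop}

\begin{proof}
On $\Omega$ we have $\Phi=f\theta^{1-p}$, where $f=(\tau^-/\tau)^{p-1}$ is
regular. Apply \eqref{eq.St} to $v=\tau^{p-1}$ and divide by $v$. Since $v$ is
$\mc U$-fixed, we find that $If$ is a nonzero constant. Write
$f=\sum_\chi f_\chi\ot\chi$ with $f_\chi\in k[\mc U]$ and $\chi$ running over the
characters of $T$, written additively. The group $\mc U$ acts on the first factor
only. So $If_0\in k^\times$ and $If_\chi=0$ for $\chi\ne0$. By (P1) and
Lemma~\ref{lem.norm},
$$\Phi(1)=\Tr_\theta(f)=\sum_\chi\Tr_{du}(f_{p\chi})\ot\chi
=\Tr_{du}(f_0)\in k^\times.$$

The section $\eta^2=\theta^{-1}\ot w_0\theta^{-1}$ has $\mc T$-weight
$2\rho-2\rho=0$. As $\mc T$ is connected, it fixes $\eta$, and hence $\Phi$.
Finally, for $\alpha$ simple, $x_\alpha(a)\cdot\Phi=v\ot x_\alpha(a)w_0v$. This
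has degree $<p$ in $a$, because $-(p-1)\rho+j\alpha$ is not a weight of the
Steinberg module for $j\ge p$.
\end{proof}

From now on we scale $\theta$ and $\tau$ so that $\Phi(1)=1$.

\section{Embeddings}\label{s.embeddings}

We first dominate an arbitrary embedding by an induced one. The map is a
collapsing in the manner of Kempf \cite{Ke}.

\begin{lem}\label{lem.collapse}
For every $\mc G/\mc H$-embedding $X$ there are a $G$-embedding $Y$ and a proper
equivariant morphism $\mc G\times^{\mc P^-}Y\to X$ which is the identity on
$\mc G/\mc H$.
\end{lem}

\begin{proof}
Let $\overline G$ be the closure in $X$ of the fibre $G=\mc P^-/\mc H$. The
scheme theoretic kernel of $\pi$ acts trivially on the dense open subset $G$ of
the variety $\overline G$, hence on $\overline G$. So $\mc P^-$ acts through
$G\times G$, and the normalisation $Y$ of $\overline G$ is a $G$-embedding. Now
compose the finite morphism
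$\mc G\times^{\mc P^-}Y\to\mc G\times^{\mc P^-}X\cong\mc G/\mc P^-\times X$ with
the projection to $X$.
\end{proof}

We keep the notation $\Delta$ for the sum of the colours in any
$\mc G/\mc H'$-embedding. The use of a wedge of vector fields below comes from
\cite[Prop.~4.1]{Bri1}, see also \cite[Lem.~1.3]{T2}. We take the fields from an
auxiliary group, because the orbit map of $\mc B$ may be inseparable.

\begin{prop}\label{prop.extend}
On every $\mc G/\mc H'$-embedding $X'$ we have
$$(\theta^{-1})=2\Delta+\partial X'\quad\text{and}\quad
(\eta)=\Delta+w_0\Delta+\partial X'.$$
The map $\Phi$ is a $\mc B$-canonical splitting of $X'$, compatible with all
$\mc B$-stable and all $\mc B^-$-stable prime divisors.
\end{prop}

\begin{proof}
We first show that $\theta^{-1}$ vanishes along every boundary divisor $E$. A
proper birational morphism onto a normal variety is an isomorphism over the
generic point of each prime divisor. So for this step we may assume that
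$X'=\mc G\times^{\Pm}Y$, by Lemma~\ref{lem.collapse}.

The direct product $S=R_u\mc P'\times(B^-\times U)$ acts factorwise on the open
subset $R_u\mc P'\times Y$, and $E$ meets this subset in an $S$-stable divisor.
Take a basis of $\Lie(S)$ made of bases of $\Lie(R_uS)$ and $\Lie(T)$, and
consider the corresponding $\dim X'$ vector fields on $R_u\mc P'\times Y$. On
$\Omega=\mc U\times T$, those from $R_uS$ are a frame of the factor $\mc U$,
independent of $z\in T$. Those from $T$ project to an invariant frame of the
factor $T$. Their wedge is therefore a nonzero scalar multiple of $\theta^{-1}$.
At a general point of $E$ both $X'$ and $E$ are smooth, and all these fields are
regular and tangent to $E$. So their wedge vanishes there.

Since $\eta^2=\theta^{-1}\ot w_0\theta^{-1}$ and $w_0E=E$, the sections $\eta$
and $\theta^{-1}$ have the same order $m_E\ge1$ along $E$. Thus
$(\eta)=\Delta+w_0\Delta+\sum_Em_EE$ is effective. By (P1), $\Phi$ lies in the
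submodule $\End_F(X')$ of $\End_F(\mc G/\mc H')$, so it is a $\mc B$-canonical
splitting of $X'$ by Proposition~\ref{prop.split}. By (P2), all $m_E$ equal $1$
and the components of $(\eta)$ are compatibly split.
\end{proof}

To state the theorem in full we need the wonderful compactification
${\bf X}'=\mc G\times^{\Pm}{\bf Y}$ of $\mc G\times^{\Pm}G_{\rm ad}$. For any
$G$-embedding $Y$ we have
\begin{equation}\label{eq.X0}
(\mc G\times^{\mc P^-}Y)_0=R_u\mc P\times Y_0.
\end{equation}
Indeed, the right side meets the open $\mc G$-orbit in the open $\mc B$-orbit, so
it meets no colour. Its complement is a union of colours, namely the preimages of
the Schubert divisors of $\mc G/\mc P^-$ and the closures of the sets
$R_u\mc P\times D$ with $D$ a colour of $Y$. It follows from \eqref{eq.X0} that
$\mc G\times^{\mc P^-}Y$ is toroidal when $Y$ is. So, by (P6), ${\bf X}'$ is
smooth, complete and toroidal, ${\bf X}'_0$ is affine, and the only closed orbit
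is $\mc G/\mc B^-$.

Everything proved so far also applies with $G_{\rm ad}$ in place of $G$. Let
$\boldsymbol\Delta$ be the sum of the colours of ${\bf X}'$ and $\tau'_\rho$ the
canonical section of $\mc O(\boldsymbol\Delta)$. This section has weight $\rho$
and is not identically zero on $\mc G/\mc B^-$. So $\mc O(m\boldsymbol\Delta)$
restricts on the closed orbit to the line bundle of weight $m\rho$, which means
that it is the bundle denoted $\mc L_{{\bf X}'}(m\rho)$ in \cite{T1}. By
Proposition~\ref{prop.extend},
$\mc L_{{\bf X}'}(2\rho)\cong\omega_{{\bf X}'}^{-1}(-\partial{\bf X}')$. This
gives it the $\mc G$-linearisation for which $(\tau'_\rho)^2$ has weight $2\rho$.

\begin{thm}[{Tange, \cite[Thm.~4.2]{T1}}]\label{thm.main}\
\begin{enumerate}[{\rm(i)}]
\item Every embedding of $\mc G/\mc H$ or of $\mc G/\mc H'$ has a
$\mc B$-canonical splitting compatible with all $\mc G$-orbit closures, all
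$\mc B$-stable prime divisors and all $\mc B^-$-stable prime divisors.
\item Every $\mc G/\mc H$-embedding $X$ has an equivariant resolution
$\tilde X\to X$ with $\tilde X$ quasi-projective and toroidal. Every equivariant
resolution of $X$ with quasi-projective source is rational.
\item Let $X'$ be a smooth toroidal $\mc G/\mc H'$-embedding and $s$ the
canonical section of $\mc O(\partial X')$. The map of open orbits induced by
$G\to G_{\rm ad}$ extends to a morphism $\gamma:X'\to{\bf X}'$, and
$\omega_{X'}^{-1}(-\partial X')\cong\gamma^*\mc L_{{\bf X}'}(2\rho)$ as
$\mc G$-linearised line bundles. The splitting of $X'$ in {\rm(i)} is the
$(p-1)$-th power of
$\gamma^*(\tau'_\rho\cdot w_0\tau'_\rho)\,s\in H^0(X',\omega_{X'}^{-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
(i).\ It is enough to treat a $\mc G/\mc H$-embedding $X$. Take $Y$ as in
Lemma~\ref{lem.collapse} and consider
$$\psi:\ X'=\mc G\times^{\Pm}Y\longrightarrow\mc G\times^{\mc P^-}Y
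\longrightarrow X.$$
The first map is a locally trivial fibration whose fibre is the flag variety
$\mc P^-/\Pm$. The second is proper and birational. So
$\psi_*\mc O_{X'}=\mc O_X$. A prime divisor of $X$ stable under $\mc B$ or
$\mc B^-$ is the image of such a divisor of $X'$, namely the preimage of its
strict transform. By Proposition~\ref{prop.extend} and (P3), the restriction of
$\Phi$ to $k(\mc G/\mc H)$ is a $\mc B$-canonical splitting of $X$ compatible
with all these divisors.

This map of $k(\mc G/\mc H)$ does not depend on $X$. Given an orbit closure
$Z\ne X$, let $X_1\to X$ be the normalised blow-up of $Z$. Then $X_1$ is again an
embedding. The preimage of $Z$ is a union of $\mc G$-stable prime divisors, so it
is compatibly split by what we have just shown. By (P3), so is $Z$.\\
(ii).\ With $Y$ as above, (P6) gives an equivariant resolution $\tilde Y\to Y$
with $\tilde Y$ quasi-projective and toroidal. Then
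$\tilde X=\mc G\times^{\mc P^-}\tilde Y\to X$ is a resolution, and $\tilde X$ is
toroidal by \eqref{eq.X0}. By (P5), applied to $G\times G$ and $\tilde Y$, it is
locally closed in a projective bundle over $\mc G/\mc P^-$, hence
quasi-projective. The second assertion follows from (i), applied to the source of
the resolution, and Proposition~\ref{prop.rational}.\\
(iii).\ The existence of $\gamma$ is a case of \cite[Thm.~4.1]{Kn}; here is a
direct argument. As ${\bf X}'$ is complete, the equivariant rational map $\gamma$
is defined at the generic point of each boundary divisor. The image of such a
divisor is $\mc G$-stable, so it meets ${\bf X}'_0$. Also
$\gamma(\Omega)\subseteq{\bf X}'_0$. Hence the regular functions on the affine
variety ${\bf X}'_0$ pull back to functions without poles on the normal variety
$X'_0$. So $\gamma$ is a morphism $X'_0\to{\bf X}'_0$, and it is therefore
defined on $\mc GX'_0=X'$.

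In particular $\gamma^*\boldsymbol\Delta$ is supported on the colours. By
Proposition~\ref{prop.theta}(i) and (iii), both $n_\alpha^*\Delta$ and
$n_\alpha^*\boldsymbol\Delta$ have the equation $a_\alpha$ on the respective open
$\mc B$-orbits. Since $\gamma^*a_\alpha=a_\alpha$, the divisors
$\gamma^*\boldsymbol\Delta$ and $\Delta$ agree on each $n_\alpha\Omega$. By
Proposition~\ref{prop.theta}(ii) every colour meets one of these sets. So
$\gamma^*\boldsymbol\Delta=\Delta$, and we can identify $\gamma^*\tau'_\rho$ with
$\tau$.

By Proposition~\ref{prop.extend} there is now an isomorphism
$\gamma^*\mc L_{{\bf X}'}(2\rho)\cong\omega_{X'}^{-1}(-\partial X')$ sending
$\gamma^*(\tau'_\rho)^2$ to $\theta^{-1}/s$. Both sections have weight $2\rho$,
as $s$ is $\mc G$-fixed, so the isomorphism is $\mc G$-equivariant by (P5). It
sends $\gamma^*(\tau'_\rho\cdot w_0\tau'_\rho)$ to $\eta/s$, which is the last
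assertion.
\end{proof}

A variety with a rational resolution is Cohen--Macaulay \cite[Lem.~3.4.2]{BK}, so
we also recover the following.

\begin{cornn}
All $\mc G/\mc H$-embeddings are Cohen--Macaulay.
\end{cornn}

\begin{rem}
Assertions (i) and (iii) together give \cite[Thm.~4.2(i)]{T1}, where $X'$ is also
assumed complete. Assertion (ii) gives \cite[Thm.~4.2(ii)]{T1}, where the
resolution is also assumed toroidal. Neither (i) nor the rationality statement in
(ii) uses (P6). For $\mc G=\mc P^-=G\times G$ we thus obtain the splitting of
group embeddings from \cite{Rit} without the wonderful compactification.
\end{rem}

\section{An example}\label{s.example}

Take $G={\rm GL}_2$ and $\mc G=\mc P^-=G\times G$, and let $X$ be the space of
$2\times2$ matrices $g=(g_{ij})$, with volume form $dg=\bigwedge dg_{ij}$. The
points of $\Omega$ are
$$g=\begin{bmatrix}1&0\\a&1\end{bmatrix}
\begin{bmatrix}t_1&0\\0&t_2\end{bmatrix}
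\begin{bmatrix}1&b\\0&1\end{bmatrix}
=\begin{bmatrix}t_1&bt_1\\at_1&abt_1+t_2\end{bmatrix}.$$
Up to scalars, $\theta=dg/(g_{11}^2\det g)$. It has a double pole along the
colour $g_{11}=0$ and a simple pole along the boundary divisor $\det g=0$. The
function $f$ in the proof of Proposition~\ref{prop.split} is
$(g_{22}/g_{11})^{p-1}=(ab+t_2/t_1)^{p-1}$. Its only monomial with nonzero trace
is $(ab)^{p-1}$, which has trace $1$. The resulting splitting of $X$ is
$(g_{11}g_{22}\det g)^{p-1}(dg)^{1-p}$.

\end{document}
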